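# A short proof of the bound on the number of k-abelian singletons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karhumäki, Puzynina, Rao and Whiteland proved that there are $O(n^{N_m(k-1)-1})$ singleton $k$-abelian classes of words of length $n$ over $m$ letters, where $N_m(\ell)$ is the number of necklaces of length $\ell$. We give a short, self-contained proof. We cut a word at the occurrences of an unavoidable set of factors, and one swap shows that the pieces repeat. This replaces the structure theory of singletons in the original proof. We also prove Mykkeltveit's theorem, which supplies the unavoidable set and which the original proof quotes.

## 1. Introduction

Fix $k,m\ge1$ and let $\Sigma=\{0,\dots,m-1\}$. Two words over $\Sigma$ are *$k$-abelian equivalent* if every nonempty word of length at most $k$ occurs equally often in both. A word is a *$k$-abelian singleton* if it is equivalent to no other word.

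A *necklace* is the set of all rotations of a word. Let $N_m(\ell)$ be the number of necklaces of length $\ell$. Thus $N_m(0)=1$, and $N_m(\ell)=\frac1\ell\sum_{d\mid\ell}\varphi(d)m^{\ell/d}$ for $\ell\ge1$.

**Theorem** (Karhumäki, Puzynina, Rao and Whiteland [4, Theorem 6.1]). *For all fixed $k,m\ge 1$, the number of $k$-abelian singletons of length $n$ over $\Sigma$ is $O(n^{N_m(k-1)-1})$.*

### Previous work

The proof in [4] has five stages.

1. It introduces $k$-switchings and describes singletons by generalized return words.
2. It factors a singleton into "$k$-full runs" with rational exponents, separated by connecting words or overlaps.
3. It shows that these factorizations have boundedly many types, and counts the singletons of each type.
4. It turns the runs into vertex-disjoint cycles of the de Bruijn graph.
5. It bounds the number of these cycles by quoting Mykkeltveit's solution [7] of the conjectures of Golomb and Lempel.

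It was later shown that the singletons form a regular language [2], as do the words whose class has any given size [6]. See also the thesis [10]. I know of no simpler proof of the bound than the original one, so that is the proof I compare with.

Mykkeltveit's theorem says that some set of $N_m(\ell)$ vertices meets every cycle of the de Bruijn graph of order $\ell$. His proof uses roots of unity; a recent account is in [1]. Champarnaud, Hansel and Perrin [3] gave a different proof using Lyndon words.

### What is new

The original proof uses Mykkeltveit's set only at the end, to bound a number of disjoint cycles. It must therefore first find disjoint cycles inside a singleton, which is the purpose of the structure theory.

We use the set at the start, as the places at which to cut. Each element of the set then contributes one integer parameter, and the length of the word removes one parameter. This is Lemma 1. It replaces stages 1–4, holds in every finite directed graph, and needs no runs, overlaps, cycle decompositions or automata.

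Lemma 2 is Mykkeltveit's theorem. The construction and the zero-average idea are his. We shorten the verification by basing it on a single three-term identity.

Two other ingredients are known. The translation of $k$-abelian equivalence into walks appears in [5]. The swap in Lemma 1 is the simplest case of the transpositions of Ukkonen [9] and Pevzner [8], and of the switchings of [4]. No result from these papers is assumed below.

## 2. Counting rigid walks

Graphs are finite and directed, and may have loops and parallel edges. The length $|W|$ of a walk $W$ is its number of edges. Closed walks have positive length. Call a walk *rigid* if no other walk has the same starting vertex and the same multiset of edges.

**Lemma 1.** *Let $F$ be a nonempty set of vertices that meets every closed walk of a graph $G$. Then $G$ has at most $C(L+1)^{|F|-1}$ rigid walks of length $L$, where $C$ depends only on $G$.*

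*Proof.* Let $W$ be a rigid walk of length $L$, and cut it at every visit to $F$. This gives an initial piece $I$, followed by one piece for each visit. The piece of a visit runs from it to the next visit to $F$, or to the end of $W$ if there is none. The first and last pieces may have length $0$.

*There are boundedly many possible pieces.* The interior vertices of a piece lie outside $F$. They are therefore distinct, since a repetition would give a closed walk avoiding $F$. So the length of a piece is bounded in terms of $G$.

*For each $x\in F$, all visits to $x$ except possibly the last have the same piece.* Take two visits to $x$, neither of them the last. Cutting $W$ at these two visits and at the last visit to $x$ gives
$$W=\alpha\beta\gamma\delta,$$
where $\beta$ and $\gamma$ are closed walks from $x$ to $x$, each made of whole pieces. The walk $\alpha\gamma\beta\delta$ has the same starting vertex and edges as $W$, so it equals $W$. Hence $\beta$ and $\gamma$ begin with the same piece, as claimed.

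*The count.* The visits to $x$ thus contribute $e_x$ copies of a piece $P_x$, from the visits before the last, and one piece $Q_x$, from the last visit. Here $0\le e_x\le L$. We regard $P_x$ as absent if $e_x=0$, and $Q_x$ as absent too if $x$ is never visited.

Call $\big(I,(P_x,Q_x)_{x\in F}\big)$ the *record* of $W$. The number of possible records is at most a constant $C$. The record and the numbers $e_x$ determine the starting vertex and the multiset of edges, so they determine $W$. Moreover, with absent pieces given length $0$,
$$L=|I|+\sum_{x\in F}\big(e_x|P_x|+|Q_x|\big).$$

Fix $z\in F$. If $P_z$ is absent, then $e_z=0$. Otherwise $|P_z|\ge1$, and the equation determines $e_z$ from the record and the other $e_x$. So each record belongs to at most $(L+1)^{|F|-1}$ rigid walks of length $L$. ∎

## 3. One word from each necklace

The *de Bruijn graph* $B_\ell$ has vertex set $\Sigma^\ell$. Each word of length $\ell+1$ is an edge from its prefix of length $\ell$ to its suffix of length $\ell$.

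**Lemma 2** (Mykkeltveit). *For every $\ell\ge0$, some set $F\subseteq\Sigma^\ell$ with exactly one word from each necklace meets every closed walk of $B_\ell$.*

*Proof.* A closed walk, repeated forever in both directions, spells a periodic sequence $a=(a_t)_{t\in\mathbb Z}$. The vertices of the walk are the *windows* $a_{t+1}\cdots a_{t+\ell}$ of $a$. So we need every periodic sequence to have a window in $F$.

For $\ell\le1$, take all words. For $\ell=2$, take the words $x_1x_2$ with $x_1\le x_2$; this works because a periodic sequence cannot be strictly decreasing.

Now let $\ell\ge3$ and $\theta=2\pi/\ell$, so that $0<\theta<\pi$. For a sequence $a$, put
$$h(t)=\sum_{j=1}^{\ell-1}a_{t+j}\sin j\theta .$$
Then
$$h(t-1)-2\cos\theta\; h(t)+h(t+1)=(a_t-a_{t+\ell})\sin\theta. \tag{$*$}$$
Indeed, since $\sin 0=\sin\ell\theta=0$, the coefficient of $a_{t+j}$ on the left for $1\le j\le\ell-1$ is
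$$\sin(j+1)\theta-2\cos\theta\sin j\theta+\sin(j-1)\theta=0.$$
The coefficients of $a_t$ and $a_{t+\ell}$ are $\sin\theta$ and $\sin(\ell-1)\theta=-\sin\theta$.

Call the word $a_{t+1}\cdots a_{t+\ell}$ *rising* if $h(t)\le0<h(t+1)$. Both sums involve only letters of this word, so being rising is a property of the word alone.

*Each necklace contains at most one rising word.* The words of a necklace are the windows of a sequence with period $\ell$. For that sequence the right side of $(*)$ vanishes. Solving the recurrence gives $h(t)=R\sin(t\theta+\psi)$ for some $R\ge0$ and real $\psi$. Then $h(t)\le0<h(t+1)$ forces $t\theta+\psi\in(-\theta,0]$ modulo $2\pi$, which holds for only one $t$ modulo $\ell$.

Form $F$ by taking from each necklace its rising word if it has one, and any of its words otherwise.

*Every periodic sequence $a$ has a window in $F$.* If $\ell$ is a period of $a$, its windows form a whole necklace, and one of them is in $F$. Otherwise $(*)$ shows that $h$ is not identically zero. But $h$ is periodic with average zero, because $\sum_{j=1}^{\ell-1}\sin j\theta=0$. So $h$ takes both signs, and by periodicity $h(t)\le0<h(t+1)$ for some $t$. That window is rising, so it is in $F$. ∎

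For example, when $\ell=3$ the rising words are those with $x_1\le x_2>x_3$. Over two letters this gives $F=\{000,010,110,111\}$.

## 4. Proof of the theorem

Let $\ell=k-1$ and $n\ge k$. Reading the factors of length $k$ from left to right is a bijection from words of length $n$ to walks of length $n-\ell$ in $B_\ell$. The starting vertex of the walk is the prefix of length $\ell$ of the word.

The starting vertex and the multiset of edges determine the $k$-abelian class. Indeed, an occurrence of a nonempty word of length at most $k$ either lies within the first $\ell$ letters, or ends later and is then a suffix of exactly one occurrence of a factor of length $k$. Hence the walk of a singleton is rigid.

By Lemma 2, we may apply Lemma 1 to $B_\ell$ with $|F|=N_m(k-1)$. The number of singletons of length $n$ is therefore at most
$$C\,(n-k+2)^{N_m(k-1)-1},$$
where $C$ depends only on $k$ and $m$. ∎

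The authors of [4] also conjecture that this exponent is sharp. We make no claim about that conjecture.

## References

1. N. Álvarez, V. Becher, M. Mereb, I. Pajor and C. M. Soto, *On extremal factors of de Bruijn-like graphs*, arXiv:2308.16257 (2023).
2. J. Cassaigne, J. Karhumäki, S. Puzynina and M. A. Whiteland, *k-Abelian equivalence and rationality*, Fundamenta Informaticae 154 (2017), 65–94.
3. J.-M. Champarnaud, G. Hansel and D. Perrin, *Unavoidable sets of constant length*, International Journal of Algebra and Computation 14 (2004), 241–251.
4. J. Karhumäki, S. Puzynina, M. Rao and M. A. Whiteland, *On cardinalities of k-abelian equivalence classes*, Theoretical Computer Science 658 (2017), 190–204; arXiv:1605.03319.
5. J. Karhumäki, A. Saarela and L. Q. Zamboni, *On a generalization of Abelian equivalence and complexity of infinite words*, Journal of Combinatorial Theory, Series A 120 (2013), 2189–2206.
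6. J. Karhumäki and M. A. Whiteland, *Regularity of k-Abelian equivalence classes of fixed cardinality*, Lecture Notes in Computer Science 11011, Springer, 2018, 49–62.
7. J. Mykkeltveit, *A proof of Golomb's conjecture for the de Bruijn graph*, Journal of Combinatorial Theory, Series B 13 (1972), 40–45.
8. P. A. Pevzner, *DNA physical mapping and alternating Eulerian cycles in colored graphs*, Algorithmica 13 (1995), 77–105.
9. E. Ukkonen, *Approximate string-matching with q-grams and maximal matches*, Theoretical Computer Science 92 (1992), 191–211.
10. M. A. Whiteland, *On the k-Abelian Equivalence Relation of Finite Words*, PhD thesis, University of Turku, TUCS Dissertations 241, 2019.
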